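\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\fb}{{\boldsymbol{f}}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Df}{{\mathscr D}}
\newcommand{\Wf}{{\mathscr W}}
\newcommand{\Xf}{{\mathscr X}}
\newcommand{\Sol}{{\mathscr L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\dvol}{d{\rm vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{{\noindent\em Proof:} }

\begin{document}

\begin{center}
{\Large\bf The stress-energy tensor and the necessity\\[4pt] of the Hadamard condition}\\[14pt]
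Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract.}
In a Hadamard state of a free quantum field, the stress-energy tensor can be defined by point
splitting, has finite moments of all orders, and obeys quantum energy inequalities. We prove the
converse for the minimally coupled Klein--Gordon field, on every globally hyperbolic spacetime of
dimension $n\ge2$ and for arbitrary states, which need be neither pure nor quasi-free. A
stress-energy tensor is understood as any family of operators, on an invariant domain, that
generates the relative Cauchy evolution. A state is Hadamard if and only if it has a stress-energy
tensor obtained by point splitting, and also if and only if it has one that obeys an energy
inequality. These conditions are further equivalent to finite fluctuations for point-split Wick
squares with arbitrarily many derivatives. For quasi-free states, point splitting may be replaced by
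any local approximation by field polynomials. For pure quasi-free states, the existence of a
stress-energy tensor is by itself equivalent to the Hadamard condition.}

\section{Introduction}

A quantum field on a curved spacetime has no distinguished vacuum, and its physical states must be
selected in some other way. For linear fields the accepted criterion is the Hadamard
condition~\cite{KW,Rad}. It allows the stress-energy tensor to be renormalised by point
splitting~\cite{Wald}, it makes Wick polynomials into operators with finite
moments~\cite{BFK,BF,HW}, and it implies quantum energy inequalities~\cite{Few}.

All these results show that the condition is sufficient for some desirable property. It is an old
question whether it is also necessary, and the answers have been partial. Hollands and
Ruan~\cite{HR} showed that the continuous states on the algebra of Wick polynomials are Hadamard,
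but that algebra and its topology are themselves built from the Hadamard condition. Infinite
fluctuations have been found in particular non-Hadamard states, such as the $\alpha$-vacua of
de~Sitter space~\cite{BFH}. The closest earlier result is that of Fewster and Verch~\cite{FV13}. It
concerns pure quasi-free states on ultrastatic slabs with compact Cauchy surface, and shows that
such a state is Hadamard if the Wick squares of all time derivatives of the field have finite
fluctuations. As regards energy inequalities, the same authors showed that they lead to the
existence of passive states on static spacetimes~\cite{FV03}, and ground and KMS states are known
to be Hadamard~\cite{SV}. These arguments depend on a time-translation symmetry. The motivations
for the Hadamard condition have recently been re-examined and strengthened by
March~\cite{March1,March2}. As far as we know, the condition has not been derived from the
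stress-energy tensor on a general spacetime, even for quasi-free states.

Here we give such a derivation for arbitrary states on arbitrary globally hyperbolic spacetimes. We
show that a state is Hadamard precisely when its point-split stress-energy tensor exists and has
finite moments of all orders. It is also Hadamard precisely when it has a stress-energy tensor,
however constructed, with finite moments and with energy densities that are bounded below. Along
the way we obtain a general form of the theorem of~\cite{FV13}. These statements are collected in
Theorem~\ref{thm:main}. For quasi-free states, neither point splitting nor a lower bound is needed
(Theorem~\ref{thm:qf}).

The method comes from the proof of dynamical locality for the scalar field by Fewster and
Verch~\cite{FV12}. They locate a solution in spacetime through its response to metric
perturbations, using the fact that the derivative of the relative Cauchy evolution~\cite{BFV} is
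the classical stress-energy tensor, whose energy density is positive. We use the same response to
locate a solution in the cotangent bundle. A wave packet is an approximate eigenvector of the
response, and positivity of the classical energy makes the sign of the eigenvalue equal to the sign
of the frequency. Since the relative Cauchy evolution is defined without any state, this
information is available in every representation. It turns out that a singularity of the wrong
orientation produces vectors of large negative energy. A separate argument, based on the canonical
commutation relations, shows that point splitting excludes such vectors.

Section~\ref{sect:setting} sets out the definitions, and Sect.~\ref{sect:classical} contains the
classical results. General states are treated in Sect.~\ref{sect:general} and quasi-free states in
Sect.~\ref{sect:qf}. The hypotheses and their limits are discussed in Sect.~\ref{sect:conclusion}.
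Two microlocal proofs are placed in appendices.

\section{States and stress-energy tensors}\label{sect:setting}

\paragraph{The field algebra}

Let $\Mb$ be a globally hyperbolic spacetime of dimension $n\ge2$ and signature $+-\cdots-$, and
let $P=\Box+m^2$ with $m\ge0$. We follow the conventions of~\cite{FV12}. Thus $\Sol$ is the space
of smooth complex solutions of $P\phi=0$ with compactly supported Cauchy data, and
\[
\sigma(\phi,\phi')=\int_\Sigma(\phi\nabla_n\phi'-\phi'\nabla_n\phi)\,d\Sigma .
\]
If $E$ is the advanced-minus-retarded fundamental solution, then $\Sol=EC_0^\infty(\Mb)$ and
$\sigma(Eh,u)=\int hu\,\dvol$ for every solution $u$.

The unital $*$-algebra $\Af$ has generators $\Phi(\phi)$, linear in $\phi\in\Sol$, with
$\Phi(\phi)^*=\Phi(\bar\phi)$ and $[\Phi(\phi),\Phi(\phi')]=i\sigma(\phi,\phi')$. The pointlike
field is defined by $\int\Phi(x)h(x)\,\dvol=\Phi(Eh)$, so that
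\begin{equation}\label{eq:ccr}
[\Phi(x),\Phi(\phi)]=i\phi(x).
\end{equation}
The subalgebra generated by test functions supported in $O$ is written $\Af(O)$. A {\em state} is
a positive normalised functional $\omega$ on $\Af$ whose correlation functions are distributions.
Its two-point function is denoted by $w$.

\paragraph{Hadamard states}

A {\em realisation} of $\omega$ is a $*$-representation of $\Af$ on an inner product space $\Df$,
together with a unit vector $\Omega\in\Df$ that induces $\omega$. We do not require $\Omega$ to be
cyclic. Then
\[
\Xi(x)=\Phi(x)\Omega
\]
is a distributional solution with values in the Hilbert space completion of $\Df$. The state is
{\em Hadamard} if and only if $\WF(\Xi)$ contains only future-directed covectors. This is the
form of Radzikowski's criterion~\cite{Rad} given in~\cite{SVW}. Our sign convention is that
oscillations $e^{i\tau t}$ with $\tau\to+\infty$ are future-directed. By the field equation,
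$\WF(\Xi)$ always consists of null covectors. Pseudodifferential operators act on Hilbert
space-valued distributions by tensoring with the identity, and the usual results on smooth and
Sobolev microlocal regularity apply to them.

\paragraph{Relative Cauchy evolution}

Let $\Sym(\Mb)$ be the space of smooth, real, compactly supported symmetric tensor fields of rank
two. For $\fb\in\Sym(\Mb)$ and smooth solutions $u,u'$, put
\[
t_\fb(u,u')=\int f_{ab}\Big(\nabla^au\nabla^bu'
-\tfrac12g^{ab}\big(\nabla^cu\nabla_cu'-m^2uu'\big)\Big)\dvol .
\]
Then $t_\fb(u,\bar u)$ is the smeared classical stress-energy tensor. Integration by parts gives
$t_\fb(u,u')=\int u'L_\fb u\,\dvol$, where $L_\fb$ is a real differential operator supported in
$\supp\fb$. The map $F[\fb]=EL_\fb$ sends smooth solutions into $\Sol$ and obeys
\begin{equation}\label{eq:F}
\sigma(F[\fb]u,u')=t_\fb(u,u').
\end{equation}
It is shown in~\cite[Sect.~3 and Appendix~B]{FV12} that, up to a conventional sign, $F[\fb]$ is
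the derivative of the relative Cauchy evolution in the direction $\fb$.

We call $\fb$ an {\em energy profile at $x_0$} if it is a finite sum
$\sum_j\chi_j^2\,n_j\otimes n_j$, with real test functions $\chi_j$ and causal vector fields $n_j$,
and $f^{ab}k_ak_b>0$ for all nonzero null covectors $k$ at $x_0$. For example, one may take a
single timelike field, or two null fields that are not parallel at $x_0$, with $\chi_j(x_0)\ne0$.
The classical weak energy condition gives
\begin{equation}\label{eq:wec}
t_\fb(u,\bar u)\ge0
\end{equation}
for every energy profile.

\paragraph{Stress-energy tensors}

The following definition refers to no renormalisation scheme and to no reference state.

\begin{Def}\label{def:T}
A {\em stress-energy tensor} for $\omega$ consists of a realisation $(\Df,\Omega)$ and symmetric
operators $T(\fb):\Df\to\Df$, linear in $\fb\in\Sym(\Mb)$, such that
\begin{equation}\label{eq:T}
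[T(\fb),\Phi(\phi)]=2i\,\Phi(F[\fb]\phi)\qquad(\phi\in\Sol).
\end{equation}
\end{Def}
Equation~\eqref{eq:T} is what~\eqref{eq:ccr} gives for the formal expression $t_\fb(\Phi,\Phi)$.
Invariance of $\Df$ expresses the finiteness of all moments. Neither self-adjointness nor
continuity in $\fb$ is assumed. We subtract multiples of the identity so that
$\ip{\Omega}{T(\fb)\Omega}=0$.

To describe point splitting, we need only the null components of the stress-energy tensor. If
$\ell$ is a null vector field, regarded as a differential operator, the corresponding component is
formally $(\ell\Phi)^2$. In a chart, and for a test function $h$, set
\[
\Theta(h;y)=\int h(x)\Big(\ell\Phi(x+y)\,\ell\Phi(x)
-\omega\big(\ell\Phi(x+y)\,\ell\Phi(x)\big)\Big)\dvol(x).
\]
In the first instance this is a distribution in the splitting vector $y$. Subtracting any other
multiple of the identity would only increase the norm of $\Theta(h;y)\Omega$. A statement about
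$\Theta$ is said to hold {\em locally} if, for every chart, null field $\ell$ and point, there are
neighbourhoods $U$ of the point and $Y$ of $0\in\RR^n$ such that it holds on $Y$ for all real
$h\in C_0^\infty(U)$.

\begin{Def}\label{def:props}
A stress-energy tensor $T$ for $\omega$
\begin{itemize}\addtolength{\itemsep}{-0.3\baselineskip}
\item[(i)] is {\em obtained by point splitting} if, locally, $\Theta(h;y)\Omega$ is continuous in
$y$, and for each $\Psi=\Phi(\phi)\Omega$ the expectation value $\ip{\Psi}{\Theta(h;y)\Psi}$ is
continuous in $y$ and equals $\ip{\Psi}{T(h\,\ell\otimes\ell)\Psi}$ at $y=0$;
\item[(ii)] {\em obeys an energy inequality} if at every point there are energy profiles $\fb$ of
arbitrarily small support such that $\ip{\Psi}{T(\fb)\Psi}\ge-C_\fb\|\Psi\|^2$ for all
$\Psi=\Phi(\phi)\Omega$;
\item[(iii)] is {\em locally generated} if each $T(\fb)$ lies in the closure of $\Af(O)$, for some
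relatively compact $O$, in the topology of matrix elements between vectors of $\Af\Omega$.
\end{itemize}
The state $\omega$ has {\em finite Wick fluctuations} if, locally, $\Theta(h;y)\Omega$ is smooth
in $y$.
\end{Def}
The derivatives of $\Theta(h;y)$ at $y=0$ are the Wick products of $\partial^\alpha\ell\Phi$ with
$\ell\Phi$, ordered with respect to $\omega$. The last condition therefore concerns second moments
and all derivatives, whereas Def.~\ref{def:T} concerns all moments and no extra derivatives.

In these conditions $h$ may be complex and may depend smoothly on $y$. Indeed, the closed graph
theorem makes $h\mapsto\Theta(h;\cdot)\Omega$ continuous into the continuous (respectively, smooth)
functions on $Y$, and likewise for the expectation values.

The sufficiency of the Hadamard condition is known. We record it in the form required.

\begin{Prop}\label{prop:known}
A Hadamard state has finite Wick fluctuations. It has a stress-energy tensor that is obtained by
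point splitting and is locally generated.
\end{Prop}
\Proof The truncated correlation functions of a Hadamard state, other than the second, are
smooth~\cite{San}. A Hadamard state with this property extends to a state on the algebra $\Wf$ of
Wick polynomials, continuous in the H\"ormander pseudo-topology~\cite{HR}. (The proofs do not
depend on the dimension.) The quadratic elements of $\Wf$ are given by compactly supported kernels
whose wave front sets contain no pair of covectors lying both in the closed future cone or both in
the closed past cone. They are limits of elements of $\Af$ localised near the supports of the
kernels, and the product of $\Wf$ is continuous~\cite{HW}.

If $U$ and $Y$ are small, the kernel $h(x)\delta(x'-x-y)$ and its derivatives are of this kind and
depend smoothly on $y\in Y$. All the assertions follow on taking the GNS representation of $\Wf$
and the Wick-ordered stress-energy tensor. $\square$

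\section{Classical theory: wave packets}\label{sect:classical}

\paragraph{The local model}

Fix $x_0\in\Mb$, put $d=n-1$, and choose Gaussian normal coordinates $(t,x)$ centred at $x_0$ and
based on a spacelike Cauchy surface. The metric is then $dt^2-\gamma_t$. Extend $\gamma_t$ from a
neighbourhood of the origin to a smooth family of metrics on $\TT=\RR^d/(2\pi\ZZ)^d$, constant for
large $|t|$. This gives a globally hyperbolic spacetime $\Nb$. A sufficiently small ball $B$ about
the origin has the same Cauchy development $O$ in $\Mb$ and $\Nb$. We identify solutions on $\Mb$
and $\Nb$ that have the same Cauchy data, compactly supported in $B$. The identification respects
$\sigma$, and it respects $F[\fb]$ when $\supp\fb\subset O$. We write $\|\phi\|_s$ for the
$H^s\oplus H^s$ norm of the Cauchy data.

We use the standard factorisation of the wave operator (see, e.g., \cite{Taylor,GW}). There is a
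smooth family $b(t)$ of classical pseudodifferential operators on $\TT$, with principal symbol
$|\xi|_{\gamma_t}$, such that the solution of $\partial_tV=ibV$, $V(0)=1$, obeys the field equation
modulo a smoothing operator. The kernel of $b(0)$ can be supported arbitrarily near the diagonal.
Let $Sv$ be the solution with Cauchy data $(v,ib(0)v)$, and put $\bar Sv=\overline{S\bar v}$. Then
$S-V$ is smoothing, and $S$ maps continuously into the distributions with future-directed wave
front set. Every distributional solution $u$ on $\Nb$ may be written
\begin{equation}\label{eq:split}
u=Sv_++\bar Sv_-+Ru,
\end{equation}
where $v_\pm$ are obtained from the Cauchy data by pseudodifferential operators and $R$ is
smoothing. The next lemma is proved in Appendix~\ref{appx:half}.

\begin{Lem}\label{lem:half}
(a) The bilinear form $\sigma(Sv,Sv')$ has a smooth kernel, while
\[
i\sigma(Sv,\overline{Sv'})=\ip{v'}{Cv}_{L^2(\TT)}
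\]
for a self-adjoint operator $C$ of order $1$ with positive principal symbol.

(b) Let $\fb$ be an energy profile at $x_0$, supported in $O$, and put $G=2iF[\fb]$. Then
$GS=-SK$ modulo a smoothing operator, where $K$ is a classical operator of order $1$. Its
principal symbol $e(x,\xi)$ is real, and is positive for $x$ near $0$.
\end{Lem}

\paragraph{The response of a wave packet}

Fix $\fb$ as in (b), and a closed ball $B_0\subset B$ about the origin over which $e>0$. By a
{\em packet} (cf.~\cite{CF}) we mean a solution
\[
\phi=Sv,\qquad v(x)=\theta\big(\lambda^{1/2}(x-x_1)\big)e^{i\eta\cdot x},\qquad\lambda=|\eta|,
\]
where $x_1\in B_0$, $\lambda$ is large, and $\theta$ ranges over a bounded subset of
$C_0^\infty(\RR^d)$. Its {\em energy} is $\mu=e(x_1,\eta)$, which lies between two positive
multiples of $\lambda$. A quantity is {\em negligible} if it is $O(\lambda^{-N})$ for every $N$,
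uniformly in the remaining parameters.

\begin{Lem}\label{lem:packet}
For $j\ge0$, the Cauchy data of $(G+\mu)^j\phi$ are supported in a fixed compact subset of $B$, and
\[
\|(G+\mu)^j\phi\|_s\le C_{j,s}\,\lambda^{s+1+j/2}.
\]
The same holds for $(G-\mu)^j\bar\phi$.
\end{Lem}
\Proof The claim about supports holds for $\phi$ by the choice of $b(0)$, and for the range of $G$
because $L_\fb$ is supported in $\supp\fb$. After removing the factor $e^{i\eta\cdot x}$ and
rescaling about $x_1$, the operator $K-\mu$ acts on $\theta$ with symbol
\[
K(x_1+\lambda^{-1/2}x,\eta+\lambda^{1/2}\xi)-e(x_1,\eta).
\]
By Taylor's theorem this is $\lambda^{1/2}$ times an equicontinuous family of operators on Schwartz
space. Hence $\|(K-\mu)^jv\|_{H^s}\le C_{j,s}\lambda^{s+j/2}$ for all real $s$. In particular,
smoothing operators applied to these functions give negligible results. By
Lem.~\ref{lem:half}(b) and induction, $(G+\mu)^j\phi-S(\mu-K)^jv$ is negligible in every Sobolev
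norm, which proves the estimate. The last statement follows from $G\bar\phi=-\overline{G\phi}$.
$\square$

Packets also detect the orientation of singularities. For a distributional solution $u$, we write
$u(Eh)=\int uh\,\dvol$; thus $\Xi(\phi)=\Phi(\phi)\Omega$.

\begin{Lem}\label{lem:detect}
Let $u$ be a distributional solution on $\Mb$ with values in a Hilbert space. If $u(\phi)$ is
negligible for all packets, then $\WF(u)$ is future-directed near $x_0$. If $u(\bar\phi)$ is also
negligible, then $u$ is smooth near $x_0$.
\end{Lem}
\Proof Cut off the Cauchy data of $u$ near the boundary of $B$. This gives a solution on $\Nb$,
without changing $u$ near $x_0$ or its values on packets. By~\eqref{eq:split} and
Lem.~\ref{lem:half}(a),
\[
u(Sv)=\sigma(Sv,u)=-i\int v\,(C^Tv_-+u_0)\,dx ,
\]
where $u_0$ is smooth and $T$ denotes the transpose. If $\chi$ is supported in the interior of
$B_0$, a partition of unity at scale $\lambda^{-1/2}$ writes $\chi e^{i\eta\cdot x}$ as a sum of
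$O(\lambda^{d/2})$ functions $v$ of packet form. The Fourier transform of $\chi C^Tv_-$ therefore
decays rapidly. As $C$ is elliptic, $v_-$ is smooth near the origin, and so $u-Sv_+$ is smooth near
$x_0$. For the second statement, apply the first to $\bar u$ as well. $\square$

\paragraph{Plane waves}

Point splitting takes place in a chart $z$, and is adapted to the plane waves $e_k=e^{ik\cdot z}$
of that chart. Put
\[
B_k(\chi)=\int\chi\,e_k\,\ell\Phi\,\dvol .
\]
The commutator $[B_k(\chi),B_k(\chi)^*]$ is a number determined by the classical theory. The
following lemma, proved in Appendix~\ref{appx:comm}, provides two independent annihilation
operators for each wave vector $k$.

\begin{Lem}\label{lem:comm}
Let $k_0$ be a future-directed null covector at $x_0$, and suppose $\ell^a(k_0)_a\ne0$. There is a
chart about $x_0$ with the following property. For every neighbourhood $U$ of $x_0$ there are a
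two-dimensional complex subspace $\Xf\subset C_0^\infty(U)$, an open cone $\Gamma\ni k_0$ and $c>0$
such that
\[
[B_k(\chi),B_k(\chi)^*]\ge c\,\|\chi\|_{L^2}^2
\]
for all $\chi\in\Xf$ and all sufficiently large $k\in\Gamma$.
\end{Lem}

\section{Quantized theory: general states}\label{sect:general}

\subsection{Energy inequalities}

Let $T$ be any stress-energy tensor for a state $\omega$. Fix $x_0$ and $\fb$ as in
Sect.~\ref{sect:classical}, and put $H=T(\fb)$. Like any symmetric operator, $H$ has a
self-adjoint extension $\hat H$ in a possibly larger Hilbert space. Since $H$ leaves $\Df$
invariant, all powers of $H$ and $\hat H$ agree on $\Df$, and we may use the spectral theorem in
estimates.

\begin{Lem}\label{lem:eigen}
There is a number $N$ such that, for every integer $r\ge0$ and all packets,
\[
\|(H+\mu)^r\Phi(\phi)\Omega\|^2+\|(H-\mu)^r\Phi(\bar\phi)\Omega\|^2\le C_r\lambda^{N+r}.
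\]
\end{Lem}
\Proof A solution with Cauchy data in a fixed compact subset of $B$ can be written as $Eh$, where
the test function $h$ has fixed compact support and depends continuously on the data
(cf.~\cite[Lem.~3.1]{FV12}). The four-point function is a distribution, so there is an $s$ such that
\begin{equation}\label{eq:four}
\|\Phi(\psi')\Phi(\psi)\Omega\|\le C\|\psi'\|_s\|\psi\|_s
\end{equation}
for all such solutions. By~\eqref{eq:T}, we have $(H+\mu)\Phi(\psi)=\Phi((G+\mu)\psi)+\Phi(\psi)H$.
Iterating this identity $2r$ times gives
\[
\|(H+\mu)^r\Phi(\phi)\Omega\|^2
=\sum_{j=0}^{2r}\binom{2r}{j}
\big\langle\Phi\big((G+\mu)^j\phi\big)^*\Phi(\phi)\Omega,\;H^{2r-j}\Omega\big\rangle .
\]
The vectors $H^{2r-j}\Omega$ do not depend on the packet. By~\eqref{eq:four} and
Lem.~\ref{lem:packet}, the term with index $j$ is $O(\lambda^{2s+2+j/2})$. We may thus take
$N=2s+2$. The argument for $\bar\phi$ is the same. $\square$

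It is essential that $N$ is independent of $r$. Since $\mu^{2r}$ grows like $\lambda^{2r}$, the
lemma places all but a negligible part of $\Phi(\phi)\Omega$ near the spectral value $-\mu$. This
has two consequences.

\begin{Prop}\label{prop:smooth}
If $\omega$ has a stress-energy tensor, then $x\mapsto\ip{\Psi}{\Phi(x)\Omega}$ is smooth for
every $\Psi\in\Df$.
\end{Prop}
\Proof Let $\Pi$ be the spectral projection of $\hat H$ for $[-\mu/2,\mu/2]$. Then
\[
\|\Pi\Phi(\phi)\Omega\|\le(\mu/2)^{-r}\|(H+\mu)^r\Phi(\phi)\Omega\|,\qquad
\|(1-\Pi)\Psi\|\le(\mu/2)^{-r}\|H^r\Psi\|
\]
for every $r$. Both left-hand sides are therefore negligible, the first by Lem.~\ref{lem:eigen}. As
$\|\Phi(\phi)\Omega\|$ is polynomially bounded, $\ip{\Psi}{\Phi(\phi)\Omega}$ is negligible. The
same is true for $\bar\phi$. Lemma~\ref{lem:detect} gives smoothness near the arbitrary point
$x_0$. $\square$

\begin{Prop}\label{prop:qei}
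If $\omega$ has a stress-energy tensor that obeys an energy inequality, then $\omega$ is Hadamard.
\end{Prop}
\Proof Given $x_0$, choose $\fb$ as in Def.~\ref{def:props}(ii) with support in $O$, and let
$\Psi=\Phi(\phi)\Omega$ for a packet $\phi$. When $\mu\ge2C_\fb$ we have
$\ip{\Psi}{(H+\mu)\Psi}\ge\frac12\mu\|\Psi\|^2$. Jensen's inequality for the spectral measure of
$\hat H$, followed by Lem.~\ref{lem:eigen}, gives
\[
(\mu/2)^{2r}\|\Psi\|^2\le\|(H+\mu)^r\Psi\|^2\le C_r\lambda^{N+r}.
\]
Thus $\|\Xi(\phi)\|^2=O(\lambda^{N-r})$ for every $r$. By Lem.~\ref{lem:detect}, $\WF(\Xi)$ is
future-directed near $x_0$. $\square$

\subsection{Point splitting}

We now show that a stress-energy tensor obtained by point splitting must obey an energy inequality.
The difficulty is that, for a general state, the variance of a quadratic expression is not
determined by the two-point function. It is overcome by a dimension count in the space $\Xf$.

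For test functions $\chi,\chi'$ of small support, write $\dvol=\rho\,dz$ and define
\[
Q_{\chi',\chi}(y)=\Theta\big((\rho\overline{\chi'})(\cdot+y)\,\chi\,;y\big).
\]
This has compact support in $Y$, and its Fourier transform is
\begin{equation}\label{eq:fourier}
\int e^{-ik\cdot y}Q_{\chi',\chi}(y)\,dy=B_k(\chi')^*B_k(\chi)-\omega\big(B_k(\chi')^*B_k(\chi)\big).
\end{equation}

\begin{Lem}\label{lem:sobolev}
Suppose that, locally, $\Theta(h;y)\Omega$ is of class $C^r$ in $y$, where $0\le r\le\infty$. Then
$\Xi$ is microlocally in $H^{r+1}$ at every past-directed null covector. If $r=\infty$, then
$\omega$ is Hadamard.
\end{Lem}
\Proof Let $k_0$ be future-directed and null at $x_0$. Choose a null field with
$\ell^a(k_0)_a\ne0$, and use the chart of Lem.~\ref{lem:comm}. Apply that lemma to a neighbourhood
$U_0\subset U$ with $U_0-U_0\subset Y$, and let $\chi_1,\chi_2$ be an orthonormal basis of $\Xf$.
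Fix $\chi\in C_0^\infty(U_0)$ with $\chi(x_0)\ne0$.

Let $k\in\Gamma$ be large and put $A=B_k(\chi)$. The antilinear functional
$\chi'\mapsto\omega(B_k(\chi')^*A)$ has a nontrivial kernel in the two-dimensional space $\Xf$.
Choose a unit vector $\chi'$ in this kernel and put $A'=B_k(\chi')$. The commutation relations give
\[
\|A'^*A\Omega\|^2=\|A'A\Omega\|^2+[A',A'^*]\,\|A\Omega\|^2\ge c\,\|A\Omega\|^2 .
\]
On the other hand, $A'^*A$ has expectation value zero, so it is given by the left-hand side
of~\eqref{eq:fourier}. Expanding $\chi'$ in the basis, we obtain
\[
c\,\|B_k(\chi)\Omega\|^2\le\sum_{j=1}^2
\Big\|\int e^{-ik\cdot y}Q_{\chi_j,\chi}(y)\Omega\,dy\Big\|^2 .
\]
The functions $Q_{\chi_j,\chi}(y)\Omega$ are independent of $k$, of class $C^r$ and compactly
supported. For finite $r$, Plancherel's theorem gives
$\int_\Gamma|k|^{2r}\|B_k(\chi)\Omega\|^2dk<\infty$. For $r=\infty$ we obtain rapid decay in
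$\Gamma$. Now $B_k(\chi)\Omega$ is the Fourier transform of $\rho\chi\,\ell\Xi$ at $-k$, and $\ell$
is elliptic at $(x_0,-k_0)$. The result follows. $\square$

The case $r=0$ gives exactly the regularity needed to run the argument by which
Fewster~\cite{Few} derived energy inequalities for Hadamard states.

\begin{Prop}\label{prop:split}
A stress-energy tensor obtained by point splitting obeys an energy inequality.
\end{Prop}
\Proof Work in a Gaussian normal chart about $x_0$, and write $k=(\tau,\eta)$. Let $\ell$ be a null
field and $\chi$ a real test function of small support. A nonzero covector with $\tau\le0$ is
either past-directed and null, or not null. By Lem.~\ref{lem:sobolev} and the field equation,
$\ell\Xi$ is microlocally in $L^2$ at all such covectors. Hence
\[
I=\int_{\tau\ge0}\|B_k(\chi)\Omega\|^2\,dk<\infty .
\]
Let $\Psi=\Phi(\phi)\Omega$ be a unit vector. The function $D(y)=\ip{\Psi}{Q_{\chi,\chi}(y)\Psi}$
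is continuous and compactly supported, and $D(0)=\ip{\Psi}{T(\rho\chi^2\ell\otimes\ell)\Psi}$.
By~\eqref{eq:fourier},
\[
\hat D(k)=\|B_k(\chi)\Psi\|^2-\|B_k(\chi)\Omega\|^2 .
\]
This is even in $k$, because $B_{-k}(\chi)=B_k(\chi)^*$ and the commutator of these operators is a
number. Therefore
\[
D(0)=\lim_{\epsilon\to0^+}\frac{2}{(2\pi)^n}\int_{\tau\ge0}e^{-\epsilon|k|^2}\hat D(k)\,dk
\ge-\frac{2I}{(2\pi)^n},
\]
and the bound does not depend on $\Psi$. Adding the bounds for two null fields that are not
parallel at $x_0$, with $\chi(x_0)\ne0$, gives the required energy profile. $\square$

Propositions~\ref{prop:known}, \ref{prop:split} and~\ref{prop:qei} give the cycle
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) in the following statement.
Proposition~\ref{prop:known} and Lem.~\ref{lem:sobolev} give (a)$\Leftrightarrow$(d). We have
therefore proved our main result.

\begin{Thm}\label{thm:main}
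Let $\omega$ be any state of the minimally coupled Klein--Gordon field of mass $m\ge0$ on a
globally hyperbolic spacetime of dimension $n\ge2$. The following are equivalent:
\begin{itemize}\addtolength{\itemsep}{-0.5\baselineskip}
\item[(a)] $\omega$ is Hadamard;
\item[(b)] $\omega$ has a stress-energy tensor obtained by point splitting;
\item[(c)] $\omega$ has a stress-energy tensor that obeys an energy inequality;
\item[(d)] $\omega$ has finite Wick fluctuations.
\end{itemize}
\end{Thm}

\section{Quantized theory: quasi-free states}\label{sect:qf}

One might hope to equip a non-Hadamard state with a stress-energy tensor by some method other than
point splitting, at the price of giving up energy inequalities. In this section we examine that
possibility for quasi-free states, whose odd correlation functions vanish and whose even ones are
given by Wick's theorem. Such a state is {\em pure} (its Fock representation is irreducible) if and
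only if the vectors $\Phi(\phi)\Omega$ with $\phi$ real are dense in the one-particle
space~\cite[Appendix~A]{KW}.

If $\omega$ has a stress-energy tensor, Prop.~\ref{prop:smooth} shows that
\[
u_\phi(x)=\omega(\Phi(x)\Phi(\phi))
\]
is a smooth solution for every $\phi\in\Sol$. Its classical stress-energy tensor is therefore
defined. From~\eqref{eq:ccr} and~\eqref{eq:F} we have
\begin{equation}\label{eq:u}
\overline{u_\phi}=u_{\bar\phi}-i\bar\phi,\qquad w(F[\fb]u,\phi)=t_\fb(u,u_\phi)
\end{equation}
for any smooth solution $u$.

\begin{Lem}\label{lem:wick}
Let $T$ be a stress-energy tensor for a quasi-free state $\omega$. Suppose that $T$ is locally
generated, or that $\omega$ is pure. Then, for all $\fb\in\Sym(\Mb)$ and $\phi\in\Sol$,
\begin{equation}\label{eq:wick}
\ip{\Phi(\phi)\Omega}{T(\fb)\Phi(\phi)\Omega}=2\,t_\fb(u_\phi,\overline{u_\phi}).
\end{equation}
\end{Lem}
\Proof Suppose first that $T(\fb)$ is in the closure of $\Af(O')$, with $O'$ relatively compact. By
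cutting off Cauchy data, choose $\psi\in\Sol$ equal to $u_\phi$ near $O'\cup\supp\fb$. Put
$\Psi=\Phi(\phi)\Omega$. For $A\in\Af(O')$ we claim that
\[
\ip{\Psi}{A\Psi}-\|\Psi\|^2\ip{\Omega}{A\Omega}
=-\ip{\Omega}{[[A,\Phi(\psi)],\Phi(\bar\psi)]\Omega}.
\]
Indeed, by Wick's theorem the left-hand side is the sum of the terms in which both $\Phi(\phi)$ and
$\Phi(\phi)^*$ are contracted with factors of $A$. These contractions replace a factor $\Phi(x)$ by
$\psi(x)$ and $\bar\psi(x)$ respectively, which by~\eqref{eq:ccr} gives the right-hand side. The
identity involves finitely many matrix elements between vectors of $\Af\Omega$, so it holds also
for $T(\fb)$. In that case the right-hand side is $2\sigma(F[\fb]\psi,\bar\psi)$, by~\eqref{eq:T},
and~\eqref{eq:wick} follows from~\eqref{eq:F}.

Now suppose that $\omega$ is pure, and compare the symmetric bilinear forms
\[
\beta(\phi,\phi')=\ip{T(\fb)\Omega}{\Phi(\phi)\Phi(\phi')\Omega},\qquad
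\beta_0(\phi,\phi')=2\,t_\fb(u_\phi,u_{\phi'}).
\]
For fixed $\phi'$, each is a bounded complex-linear functional of the one-particle vector
$\Phi(\phi)\Omega$. For $\beta$ this follows from Wick's theorem and $T(\fb)\Omega\perp\Omega$. For
$\beta_0$ it follows from $\beta_0(\phi,\phi')=2w(F[\fb]u_{\phi'},\phi)$. Let $\phi,\phi'$ be real.
The expectation value of $[T(\fb),\Phi(\phi)\Phi(\phi')]$ is $2i\,{\rm Im}\,\beta(\phi,\phi')$, so
\eqref{eq:T} and~\eqref{eq:u} give
\[
{\rm Im}\,\beta(\phi,\phi')
=t_\fb(\phi,{\rm Re}\,u_{\phi'})+t_\fb(\phi',{\rm Re}\,u_\phi)
={\rm Im}\,\beta_0(\phi,\phi').
\]
In the last step we used ${\rm Im}\,u_\phi=\phi/2$. By purity, the two functionals have the same
imaginary part on a dense set, and are therefore equal. Bilinearity then gives $\beta=\beta_0$ on
$\Sol\times\Sol$. Finally, for complex $\phi$,
\[
\ip{\Phi(\phi)\Omega}{T(\fb)\Phi(\phi)\Omega}
=\beta(\bar\phi,\phi)-2i\,w(F[\fb]\bar\phi,\phi)
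=2\,t_\fb(u_{\bar\phi}-i\bar\phi,u_\phi),
\]
which is~\eqref{eq:wick}. $\square$

By~\eqref{eq:wec}, the right-hand side of~\eqref{eq:wick} is nonnegative for every energy profile.
Hence $T$ obeys an energy inequality, and Prop.~\ref{prop:qei} applies. Together with
Prop.~\ref{prop:known}, this proves:

\begin{Thm}\label{thm:qf}
A quasi-free state is Hadamard if and only if it has a locally generated stress-energy tensor. A
pure quasi-free state is Hadamard if and only if it has a stress-energy tensor.
\end{Thm}

Several proposed vacuum states are pure and quasi-free, and are known not to be Hadamard.

\begin{Cor}
The non-Hadamard $\alpha$-vacua of de~Sitter space~\cite{Allen} and the non-Hadamard
Sorkin--Johnston states of~\cite{FVSJ} have no stress-energy tensor in the sense of
Def.~\ref{def:T}, in any realisation and under any renormalisation prescription.
\end{Cor}

The theorem of~\cite{FV13} uses only time derivatives, whereas Theorem~\ref{thm:main}(d) uses
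derivatives in all directions. For quasi-free states, an elementary argument shows that time
derivatives suffice on any spacetime. In a Gaussian normal chart, let $\Phi_\epsilon$ be the
convolution of the field with a real mollifier of width $\epsilon$.

\begin{Prop}
Let $\omega$ be quasi-free. Suppose that for each $x_0$ there is a test function $h\ge0$ in such a
chart, with $h(x_0)>0$, such that for every $r$ the variance of
$\int h\,(\partial_t^r\Phi_\epsilon)^2$ is bounded along some sequence $\epsilon\to0$. Then
$\omega$ is Hadamard.
\end{Prop}
\Proof Let $w'$ be a Hadamard two-point function~\cite{FNW}. Write $w_\epsilon$ and $w'_\epsilon$
for the corresponding two-point functions of $\partial_t^r\Phi_\epsilon$. The variance in question
is $2\iint(h\otimes h)w_\epsilon^2$. The difference $w_\epsilon-w'_\epsilon$ is real, and the
pointwise product $w_\epsilon w'_\epsilon$ is of positive type. Hence
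\[
\iint(h\otimes h)\,|w_\epsilon-w'_\epsilon|^2\le
\iint(h\otimes h)\,w_\epsilon^2+\iint(h\otimes h)\,w_\epsilon'^{\,2}.
\]
The last term converges as $\epsilon\to0$, by H\"ormander's criterion for products. Thus
$\partial_t^r\partial_{t'}^r(w-w')$ is in $L^2$ on a fixed neighbourhood of $(x_0,x_0)$, for every
$r$. As $\partial_t$ is elliptic at null covectors, $\WF(w-w')$ contains no point $(x_0,-k;x_0,k)$
with $k$ null. Since $\|\int\Xi\chi e_k\,\dvol\|^2$ is the value of $w$ on
$\overline{\chi e_k}\otimes\chi e_k$, it follows that $\WF(\Xi)$ is future-directed at $x_0$.
$\square$

\section{Conclusion}\label{sect:conclusion}

For the minimally coupled scalar field, the Hadamard condition is equivalent to the properties of
the stress-energy tensor that it was introduced to secure. The equivalence needs no symmetry of the
spacetime and no assumption on the representation in which the state lies.

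The hypotheses cannot simply be omitted. First, for mixed states Def.~\ref{def:T} alone does not
suffice. Let $(\Df,\Omega,\Phi,T)$ belong to a quasi-free Hadamard state. On the conjugate space
$\bar\Df$, define $\bar\Phi(\phi)\bar\Psi=\overline{\Phi(\bar\phi)\Psi}$ and
$\bar T(\fb)\bar\Psi=\overline{T(\fb)\Psi}$. These operators obey the commutation relations
and~\eqref{eq:T} with the opposite signs. Consequently
\[
\sqrt2\,\Phi\otimes1+1\otimes\bar\Phi\qquad\text{and}\qquad T\otimes1-1\otimes\bar T
\]
form a representation of $\Af$ with a stress-energy tensor. The state given by
$\Omega\otimes\bar\Omega$ is quasi-free, with two-point function $2w+\bar w$, and is not Hadamard.
Second, no fixed number of moments suffices. In the massive Minkowski vacuum representation, a
one-particle state whose wave function has high but finite Sobolev regularity has as many finite
moments as desired, and is not Hadamard.

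Some parts of the argument have familiar antecedents. In Minkowski space, positivity of the energy
forces a field with negative energy transfer to annihilate the vacuum, and~\cite{SV} gives a
microlocal version for stationary states. Proposition~\ref{prop:qei} replaces the Hamiltonian by a
local energy density, and the symmetry by the relative Cauchy evolution. The quantity $I$ in
Prop.~\ref{prop:split} is the analogue of the bound in~\cite{Few}. There its finiteness comes from
the Hadamard condition, while here it comes from Lem.~\ref{lem:sobolev}.

Several questions are not settled here. We do not know whether a locally generated stress-energy
tensor forces the Hadamard condition for states that are not quasi-free. We have required point
splitting to be possible in every chart, as it is for Hadamard states; the proof uses only Gaussian
normal charts and those of Appendix~\ref{appx:comm}, but it does not show that one arbitrarily
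prescribed chart would do. Finally, other field theories will need additional arguments. Curvature
coupling invalidates~\eqref{eq:wec}, and the inequality at the heart of Lem.~\ref{lem:sobolev}
depends on Bose statistics.

\appendix

\section{The response as a pseudodifferential operator}\label{appx:half}

We prove Lem.~\ref{lem:half}. Let $Z(t)$ be a smooth family of classical pseudodifferential
operators on $\TT$, compactly supported in $t$. We use two facts.

First, $V(t)$ is an elliptic Fourier integral operator associated with the null geodesic flow. By
Egorov's theorem~\cite{Taylor}, $\int V^*ZV\,dt$ is a pseudodifferential operator. Its principal
symbol is the integral of that of $Z$ along the flow, with a positive weight.

Second, $\int V^TZV\,dt$ is smoothing. Indeed,
\[
\partial_t(V^TZ_1V)=V^T\big(ib^TZ_1+iZ_1b+\partial_tZ_1\big)V,
\]
and $b^T+b$ is elliptic. We may thus choose $Z_1$, compactly supported in $t$, so that the bracket
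has the same principal symbol as $Z$. Subtracting this total derivative lowers the order of $Z$ by
one. The process can be repeated indefinitely, and $V(t)$ is bounded on every Sobolev space.

For (a), the symplectic product is independent of time, so it can be averaged against a test
function of $t$. As $S-V$ is smoothing, the second fact shows that $\sigma(Sv,Sv')$ has a smooth
kernel. Evaluating $\sigma(Sv,\overline{Sv'})$ at $t=0$ gives the stated formula, with
\[
C=b(0)^*\sqrt{\det\gamma_0}+\sqrt{\det\gamma_0}\;b(0).
\]

For (b), the two facts show that $t_\fb(Sv,Sv')$ has a smooth kernel and that
$t_\fb(Sv,\overline{Sv'})=\ip{v'}{Av}$ for an operator $A$ of order $2$. The trace term in the
stress-energy tensor does not contribute to the principal symbol on null covectors. Hence the
principal symbol of $A$ at $(x,\xi)$ is a positively weighted integral of $f^{ab}k_ak_b$ along the
null geodesic determined by $(x,\xi)$. It is nonnegative, and it is positive for $x$ near $0$.

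Apply~\eqref{eq:split} to $u=F[\fb]Sv$. Since $F[\fb]$ loses finitely many derivatives, the
remainder is a smoothing operator applied to $v$. Take symplectic products with $Sv'$ and with
$\overline{Sv'}$, and use~\eqref{eq:F} and part~(a). Modulo smoothing operators applied to $v$,
this gives $v_-=0$ and $-iCv_+=Av$. Thus (b) holds with $K=2C^{-1}A$, where $C^{-1}$ is a
parametrix. $\square$

\section{A lower bound on commutators}\label{appx:comm}

We prove Lem.~\ref{lem:comm}. The chart is chosen so that each relevant plane wave is null on a
hypersurface transverse to the rays.

In terms of the Gaussian normal coordinates, let $z=(t+\frac12at^2,x)$, with $a$ to be fixed. Write
$k=\lambda\kappa$ with $|\kappa|=1$, put $\kappa_0=k_0/|k_0|$, and set $p_\kappa=\kappa\cdot z$.
Let $q=\tau-|\xi|_{\gamma_t}$, and define the function $m_\kappa=q(dp_\kappa)$ on spacetime. Then
$m_{\kappa_0}(x_0)=0$. Let $X$ be the velocity of the ray of $q$ through $(x_0,k_0)$, so that
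$Xt=1$. The parameter $a$ enters $m_{\kappa_0}$ through a positive multiple of $at$, so we can
choose it to make $Xm_{\kappa_0}\ne0$ at $x_0$.

For $\kappa$ near $\kappa_0$, the set $\Sigma_\kappa=\{m_\kappa=0\}$ is then a hypersurface near
$x_0$, transverse to the rays. Hamilton--Jacobi theory gives a solution $\vartheta_\kappa$ of
$q(d\vartheta_\kappa)=0$ that agrees with $p_\kappa$ to first order on $\Sigma_\kappa$. It exists
on a fixed neighbourhood of $x_0$ and is smooth in $\kappa$. Differentiating
$m_\kappa=q(dp_\kappa)-q(d\vartheta_\kappa)$ along the ray shows that the second derivative of
$p_{\kappa_0}-\vartheta_{\kappa_0}$ at $x_0$, in the direction $X$, is $Xm_{\kappa_0}\ne0$. We may
therefore shrink $U$ and the range of $\kappa$ so that, in $U$,
\begin{itemize}\addtolength{\itemsep}{-0.5\baselineskip}
\item the critical set of $p_\kappa-\vartheta_\kappa$ is $\Sigma_\kappa$, and is transversally
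nondegenerate;
\item $\ell p_\kappa\ne0$ and $\partial_tp_\kappa>0$.
\end{itemize}
Let $\Xf$ be spanned by two functions in $C_0^\infty(U)$ whose restrictions to $\Sigma_{\kappa_0}$
are linearly independent. The restrictions to $\Sigma_\kappa$ remain uniformly independent for
$\kappa$ close enough to $\kappa_0$, and this determines the cone $\Gamma$. All estimates below are
uniform in such $\kappa$ and in unit vectors $\chi\in\Xf$.

We have $B_k(\chi)=\Phi(\psi)$, where $\psi=Eh$ and
\[
h=-\nabla_a(\ell^a\chi e_k)=\big(-i\lambda(\ell p_\kappa)\chi+O(1)\big)e^{i\lambda p_\kappa}.
\]
The Cauchy data of $\psi$ are polynomially bounded in each Sobolev norm, and smoothing operators
applied to them give negligible results. The covector $-dp_\kappa$ is not future-directed, so
$\sigma(\psi,Sv'')=\int h\,Sv''\,\dvol$ is negligible, uniformly for $v''$ in bounded subsets of
any Sobolev space. By~\eqref{eq:split} and Lem.~\ref{lem:half}(a), it follows that $\psi=Sv$ up to
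a term that is negligible in $C^\infty$. Hence, up to a negligible term,
\begin{equation}\label{eq:B1}
[B_k(\chi),B_k(\chi)^*]=i\sigma(\psi,\bar\psi)=\ip{v}{Cv}.
\end{equation}

We bound this from below by testing against a geometrical optics solution. Let $\alpha$ solve the
first transport equation of $\partial_t-ib$ for the phase $\vartheta_\kappa$, with
$\alpha=(\ell p_\kappa)\chi$ on $\Sigma_\kappa$. If $U$ is small, $\alpha$ is supported in a thin
tube of rays that crosses $t=0$ inside the domain of $\vartheta_\kappa$. Put
$v'=\alpha e^{i\lambda\vartheta_\kappa}|_{t=0}$. Then $\ip{v'}{Cv'}=O(\lambda)$, and
\[
Sv'=\alpha e^{i\lambda\vartheta_\kappa}+O(\lambda^{-1})\qquad\text{in }L^2(U).
\]
Therefore
\[
\sigma(\psi,\overline{Sv'})
=-i\lambda\int(\ell p_\kappa)\chi\,\bar\alpha\,e^{i\lambda(p_\kappa-\vartheta_\kappa)}\,\dvol+O(1).
\]
Apply stationary phase transversally to $\Sigma_\kappa$. The leading term has modulus
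$\lambda^{1/2}$ times the integral of $|(\ell p_\kappa)\chi|^2$ over $\Sigma_\kappa$ against a
smooth positive measure. By Lem.~\ref{lem:half}(a), we conclude that
$|\ip{v'}{Cv}|\ge c_1\lambda^{1/2}$ for large $\lambda$, with $c_1>0$.

The operator $C$ is elliptic with positive principal symbol, so it is nonnegative apart from a
smoothing operator of finite rank. That operator is negligible on $v$ and $v'$. The Cauchy--Schwarz
inequality now gives
\[
c_1^2\lambda\le\ip{v'}{Cv'}\ip{v}{Cv}
\]
up to a negligible term, and the first factor on the right is $O(\lambda)$. Thus $\ip{v}{Cv}$ is
bounded below by a positive constant for large $\lambda$, and~\eqref{eq:B1} completes the proof.
$\square$

\end{document}
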